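\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
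\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Generic $l$-modular representations with a unitary period]{Generic $l$-modular representations of $\GL_n(F)$ distinguished by a unitary involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/F_0$ be a quadratic extension of $p$-adic fields and let $l\neq p$ be a prime. We classify the generic $l$-modular representations of $\GL_n(F)$ that are distinguished by a quasi-split unitary group. For $l$ odd, the condition is that the cuspidal support lifts to a Galois invariant one, and we compute the dimension of the space of invariant linear forms for every unitary group. The total dimension, which is zero or a power of $2$ for complex representations, now depends on the $l$-adic expansions of the multiplicities in the supercuspidal support. The main tool is an integral isomorphism between the Whittaker coinvariants of the Schwartz space of hermitian matrices and the Bernstein centre of $\GL_n(F_0)$.
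\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F/F_0$ be a quadratic extension of $p$-adic fields, with Galois involution $\sigma$ and quadratic character $\omega$. An invertible hermitian matrix of size $n$ gives a unitary involution $\tau$ of $G=\GL_n(F)$, whose fixed points form a unitary group $G^\tau$. A representation $\pi$ of $G$ is \emph{distinguished} by $G^\tau$ when $\Hom_{G^\tau}(\pi,1)\neq0$. Hermitian matrices fall into two classes, and we denote by $m(\pi)$ the sum of the dimensions of the two corresponding spaces. The expectation, which goes back to Jacquet \cite{Jac01}, is that these spaces are governed by base change from $\GL_n(F_0)$.

For generic complex representations the problem is solved. Feigon, Lapid and Offen \cite{FLO} proved that such a $\pi$ is distinguished by the quasi-split unitary group exactly when $\pi^\sigma\cong\pi$, and they gave a lower bound for $m(\pi)$. Beuzart-Plessis \cite{BP} showed that the bound is attained: if $\pi$ is $\sigma$-invariant and $k$ of its segments are $\sigma$-invariant, then $m(\pi)=2^k$.

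Much less is known over $R=\overline{\mathbb F}_l$, where $l\neq p$. For $p\ne2$, Zou \cite{Zou} proved by type theory that a $\sigma$-invariant supercuspidal representation has multiplicity one for each unitary group, and that a distinguished cuspidal representation is $\sigma$-invariant. He observed that invariance does not suffice for cuspidal representations of finite groups, and he proposed to relate distinction to a modular base change. The parallel problem for the subgroup $\GL_n(F_0)$ has been studied for cuspidal representations in \cite{Sec,CLL,KMS1,KMS2}. For unitary groups we know of no published multiplicity formula beyond the supercuspidal case.

In this paper we treat all generic representations over $R$, with no condition on $p$ or $n$. Generic representations are always irreducible.

\begin{theorem}\label{Thmcrit}
Let $\pi$ be a generic representation of $G$ over $R$ and let $G^\tau$ be quasi-split.
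\begin{enumerate}
\item If $l\neq2$, then $\pi$ is distinguished by $G^\tau$ if and only if its cuspidal support is the reduction of a $\sigma$-invariant multiset of integral $l$-adic cuspidal representations.
\item If $l=2$, then $\pi$ is distinguished by $G^\tau$ if and only if $\pi^\sigma\cong\pi$.
\end{enumerate}
When the condition fails, $m(\pi)=0$.
\end{theorem}

In other words, for $l$ odd the cuspidal support has to be the reduction of that of a base change.

To give the multiplicities, assume $l\neq2$ and put $\nu=|\det|$. A generic representation is a product of unlinked segments $\St(\rho,k)$ with $\rho$ cuspidal. One calls $\rho$ \emph{banal} if $\rho\nu\not\cong\rho$. Let $\rho$ be non-banal and $\sigma$-invariant, let $\rho_0$ belong to its supercuspidal support, and let $\phi_0$ be the Langlands parameter of $\rho_0$. If $\rho_0$ is $\sigma$-invariant, then $\phi_0$ has two extensions $\phi_0'$ and $\phi_0'\omega$ to the Weil group of $F_0$. We say that $\rho$ is of
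\begin{itemize}
\item \emph{type I} if $\rho_0^\sigma\cong\rho_0$ and $\phi_0'\omega\not\cong\phi_0'\nu^i$ for all $i\in\ZZ$;
\item \emph{type II} if $\rho_0^\sigma\cong\rho_0$ and $\phi_0'\omega\cong\phi_0'\nu^i$ for some $i\in\ZZ$;
\item \emph{type III} if $\rho_0^\sigma\not\cong\rho_0$.
\end{itemize}
Let $q$ be the cardinality of the residue field of $F$. Put $q(\rho_0)=q^f$, where $f$ is the number of unramified characters fixing a supercuspidal lift of $\rho_0$. We call $\rho$ \emph{exceptional} if it is of type III, $\rho_0$ occurs once in its supercuspidal support, and $q(\rho_0)$ generates $(\ZZ/l^2\ZZ)^\times$. For a $\sigma$-invariant segment $\delta=\St(\rho,k)$ put
\[
\mu(\delta)=\begin{cases}
2&\text{if $\rho$ is banal,}\\
k+1&\text{if $\rho$ is of type I, or of type III and not exceptional,}\\
2&\text{if $\rho$ is supercuspidal of type II, or exceptional,}\\
\frac{1+(-1)^k}{2}&\text{if $\rho$ is of type II and not supercuspidal.}
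\end{cases}
\]

\begin{theorem}\label{Thmmult}
Let $l\neq2$ and let $\pi=\delta_1\times\dots\times\delta_s$ be a $\sigma$-invariant generic representation over $R$. Then
\[
m(\pi)=\prod_{\delta_i^\sigma\cong\delta_i}\mu(\delta_i).
\]
The dimension of $\Hom_{G^\tau}(\pi,1)$ is $\lceil m(\pi)/2\rceil$ if $G^\tau$ is quasi-split, and $\lfloor m(\pi)/2\rfloor$ otherwise.
\end{theorem}

For example, let $F/F_0$ be unramified with $q=q_0^2$, and let $\pi$ be the generic constituent of the reduction of the Steinberg representation. Write $n=\sum n_rl^r$ with $0\le n_r<l$. If $q_0\equiv1\pmod l$, then $m(\pi)=\prod(n_r+1)$, whereas the Steinberg representation itself has $m=2$. If $q_0\equiv-1\pmod l$, then $m(\pi)\ne0$ only when all $n_r$ with $r\geq1$ are even, although $\pi$ is the generic constituent of the reduction of a distinguished representation.

Both theorems rest on a form of Jacquet's conjecture in families. Let $\Lambda$ be the ring of integers of a large enough finite extension of the fraction field of the Witt ring $W(R)$. Let $X_n$ be the space of invertible hermitian matrices. Let $\fZ_n$ and $\fZ'_n$ be the Bernstein centres over $\Lambda$ of $\GL_n(F)$ and $\GL_n(F_0)$, and let $\bc:\fZ_n\to\fZ_n'$ be the base change homomorphism.

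\begin{theorem}\label{Thmfam}
The transfer of Kloosterman integrals is an isomorphism from the Whittaker coinvariants of $C_c^\infty(X_n,\Lambda)$ onto those of the Gelfand--Graev representation of $\GL_n(F_0)$ over $\Lambda$. It is $\fZ_n$-linear through $\bc$. Thus, block by block, the former module is isomorphic to $\fZ'_n$.
\end{theorem}

We now describe the proofs. Sections 2 and 3 collect notation and known results. In section 4 we prove Theorem \ref{Thmfam}, by carrying out the Fourier transform argument of Jacquet \cite{Jac03} over $\Lambda$. We also show that the transfer is compatible with Jacquet modules, using the asymptotics of Whittaker functions (compare \cite{LM}). A period of $\pi$ then becomes a linear form on a fibre of $\bc$, and each Jacquet module of $\pi$ imposes relations on it. The idea of bounding multiplicities in such a fibre comes from \cite{BP}. Section 5 reduces the problem to powers of one segment. Section 6 treats cuspidal representations, with the help of the results of Bonnaf\'e and Rouquier on Coxeter varieties, and section 7 treats banal segments.

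The new multiplicities appear in section 8. The periods of the $\St(\rho,k)$, for varying $k$, are controlled by a graded algebra with at most three generators, which gives the upper bounds. The lower bound $k+1$ holds because a pole of the open orbit period disappears modulo $l$. The formula used there is an integral version of a formula of \cite{FLO}. Section 9 concludes the proofs.

Unlike the method of \cite{Zou}, ours is not purely local, since it takes the complex Bessel identities of \cite{FLO} as input. It also requires $F$ to have characteristic zero. For $l=2$ we prove the criterion but do not compute the multiplicities.

\section{Notation and basic definitions}

\subsection{Notation}
Write $G_n=\GL_n(F)$ and $G'_n=\GL_n(F_0)$. As a rule, a prime marks an object attached to $F_0$, and $q_0$ is the cardinality of its residue field. We assume that $\Lambda$ contains $\sqrt{-1}$ and $\sqrt p$, and we enlarge it whenever finitely many representations have to be defined over it. Its valuation $v$ is normalized by $v(l)=1$. We identify the algebraic closure of its fraction field with $\CC$. Haar measures give pro-$p$ open subgroups a volume in $\Lambda^\times$. We write $\cS(Y)$ for the locally constant compactly supported functions on $Y$, with coefficients given by the context.

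For a standard parabolic subgroup $P=MU$ with opposite $\bar P$, the normalized induction and Jacquet functors are $i_P$ and $r_P$. The functor $i_{\bar P}$ is left adjoint to $r_P$ \cite{Dat}.

Fix a non-trivial character $\psi_0:F_0\to\Lambda^\times$. It defines, together with $\psi_0\circ\mathrm{tr}_{F/F_0}$, the usual character $\psi$ of the upper unipotent groups $N'\subset G'_n$ and $N\subset G_n$. Let $\Wh$ be the exact functor of $\psi$-coinvariants, and let $[x]$ be the class of a vector $x$. Let $N_j=\{u\in N: u_{ab}\in\mathfrak p_F^{-j(b-a)}\}$ and let $e_j$ be the $(N_j,\psi)$-projector. Then $[x]=0$ if and only if $e_jx=0$ for large $j$. Integration over the open cell gives Rodier's isomorphisms $\Wh(i_P\tau)\cong\Wh(\tau)\cong\Wh(i_{\bar P}\tau)$.

\subsection{Hermitian matrices and periods}
Put $g^*=\sigma({}^tg)$. The group $G_n$ acts on $\cS(X_n)$ by $(gf)(x)=f(g^*xg)$. We put
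\[
\cD(\pi)=\Hom_{G_n}(\cS(X_n),\pi).
\]
For $\pi$ admissible, this is the direct sum of the spaces $\Hom_{G^\tau}(\pi^\vee,1)$ over the two orbits in $X_n$. Our theorems are stable under $\pi\mapsto\pi^\vee$, so it is enough to study $\cD(\pi)$.

The orbits are the two level sets of $\omega(\det x)$. We also write $\omega$ for multiplication by $\omega\circ\det$, on $X_n$ or on $G'_n$. For $n$ odd the two unitary groups are conjugate and quasi-split. For $n$ even, the quasi-split one belongs to the orbit of the antidiagonal permutation matrix $w$, which we call the \emph{split orbit}. A finite dimensional space graded by the two orbits is \emph{balanced} if its two parts have the same dimension, or if $n$ is even and the split part is larger by one. This property is preserved by tensor products, graded by orthogonal sum. The last assertion of Theorem \ref{Thmmult} says that $\cD(\pi)$ is balanced.

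For $M=\prod G_{n_i}$ we put $X_M=\prod X_{n_i}$, and we use similar notation for other objects.

\section{Preliminaries on generic representations}

\subsection{Segments}\label{subseg}
The following facts are in \cite{Vig96,Vig98,MS1}; see also \cite[\S2]{KM}. The \emph{line} of a cuspidal representation $\rho$ over $R$ is the finite set $\{\rho\nu^i\}$. Banal cuspidal representations are supercuspidal. The non-banal ones correspond to pairs $(\cL,r)$, where $\cL$ is a line of supercuspidal representations and $r\geq0$; the supercuspidal support is then $l^r\cL$. Cuspidal representations are generic and have cuspidal lifts. The reduction of an integral cuspidal representation is irreducible and cuspidal.

The segment $\St(\rho,k)$ is the generic constituent of $\rho\times\rho\nu\times\dots\times\rho\nu^{k-1}$. Here $k$ is less than the length of the line if $\rho$ is banal, and $k<l$ otherwise. It is the reduction of $\St(\tilde\rho,k)$ for any cuspidal lift $\tilde\rho$. Its Jacquet modules are as in characteristic zero: they are zero or of the form (upper part)$\,\otimes\,$(lower part). The generic representations are the products of pairwise unlinked segments, and they are determined by their supercuspidal supports. Call a \emph{component} of $\pi$ a connected component of its cuspidal support, where $\rho$ is adjacent to $\rho\nu$. A component is either a proper arc of a banal line, or one non-banal $\rho$, which then carries a single segment.

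A product of irreducible representations whose cuspidal supports lie on different lines is irreducible, and its cuspidal support is the sum of the supports. Hence the constituents of the Jacquet modules of a generic $\pi$ have their cuspidal supports inside that of $\pi$. If $\rho$ is non-banal, then $\St(\rho,k)$ is both a subrepresentation and a quotient of $\rho^{\times k}$ and occurs once, so it is a direct summand. For $l\neq2$ we have $\rho\times\rho=\St(\rho,2)\oplus\mathrm Z(\rho,2)$, where $\mathrm Z(\rho,2)$ is the reduction of a Speh representation. Finally, $g\mapsto\pi({}^tg^{-1})$ is isomorphic to $\pi^\vee$ for irreducible $\pi$ \cite[Proposition 8.4]{SV}.

\subsection{The integral Bernstein centre}\label{subcentre}
Let $\Gamma_n$ be the space of coinvariants of $\cS(G'_n)$ for the action $f\mapsto f({}^tu\,\cdot)$ of $N'$ and the character $\psi$. It is the Gelfand--Graev representation of $G'_n$. Put $\cK'_n=\Wh(\Gamma_n)$. We use the following results, block by block; they hold over $F$ as well.

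\begin{enumerate}
\item[(Z1)] The ring $\fZ'_n$ is reduced, flat and of finite type over $\Lambda$. Its $R$-points correspond to supercuspidal supports, hence to generic representations $\pi'$ and to semisimple parameters \cite{Hel1,Vig01}. We write $\fm_{\pi'}$ for the maximal ideal.
\item[(Z2)] The representation $\Gamma_n$ is admissible over $\fZ'_n$, and $\cK'_n$ is free of rank one. The irreducible quotients of $\Gamma_n$ are the generic representations, each occurring once. The open cell gives an isomorphism $r_P\Gamma_n\cong\Gamma_M$. See \cite{BH,Hel2}.
\item[(Z3)] For $y\in\Lambda[W_{F_0}]$, the function $D(y):\phi'\mapsto\det\phi'(y)$ of the parameter lies in $\fZ'_n$, and these functions generate $\fZ'_n$. Indeed, $\fZ_n'$ is the ring of invariant functions on the space of parameters \cite{HM}. This ring is the excursion algebra \cite[Theorem VIII.3.6]{FS}, and invariants of matrices are generated by coefficients of characteristic polynomials \cite{Don}.
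\end{enumerate}

By (Z3), restriction of parameters to $W_F$ defines a finite homomorphism $\bc:\fZ_n\to\fZ_n'$, and $\fZ_n\to\fZ_M$ is also finite. We say that $\pi'$ is \emph{above} $\pi$ if $\bc^{-1}(\fm_{\pi'})=\fm_\pi$. Twisting by $\omega$ is an involution $z\mapsto z^\omega$ of $\fZ'_n$. Since $\phi'\oplus\phi'\omega$ is induced from $\phi'|_{W_F}$, we have
\begin{equation}\label{eqnorm}
D(y)D(y)^\omega\in\bc(\fZ_n).
\end{equation}

\begin{lemma}\label{lemunram}
Let $\pi'$ be above $\pi$, and suppose that its parameter $\phi'$ has no constituent in common with $\phi'\omega$. Then $\bc(\fm_\pi)$ generates the maximal ideal of the local ring of $\fZ'_n$ at $\pi'$.
\end{lemma}

\begin{proof}
Take a tangent vector to the fibre of $\bc$ at $\pi'$. It sends $D$ to $D_0+\epsilon D_1$, where $D_0$ and $D_1$ are homogeneous polynomial functions of degree $n$ on $R[W_{F_0}]$. By \eqref{eqnorm}, $D_1D_0^\omega+D_0D_1^\omega=0$. On any large enough finite dimensional subspace, $D_0$ and $D_0^\omega$ are products of determinants of different matrix blocks, so they are coprime. Hence $D_1$ is a scalar multiple of $D_0$. Evaluating at $y=1$ gives $D_1=0$, and the vector vanishes by (Z3).
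\end{proof}

\subsection{Parameters}\label{subparam}
Let $I^l$ be the kernel of the map from the inertia group of $W_{F_0}$ onto $\ZZ_l$. Let $\phi_0'$ be an irreducible parameter over $R$, let $\varsigma$ be a constituent of $\phi_0'|_{I^l}$, and let $W_L$ be the stabilizer of $\varsigma$. We have $W_L/I^l=\ZZ_l\rtimes\langle\Fr\rangle$, where $\Fr$ acts by the cardinality $Q$ of the residue field of $L$. By \cite[\S2.4.4]{CHT}, $\varsigma$ has dimension prime to $l$, and it extends to a representation $\xi$ of $W_L$ over $W(R)$ whose determinant on inertia has order prime to $l$. The parameters built from conjugates of $\varsigma$ are the
\[
\phi(\vartheta)=\Ind_{W_L}^{W_{F_0}}(\xi\otimes\vartheta),
\]
where $\vartheta$ is a representation of $W_L/I^l$. For $\phi_0'$ itself, $\vartheta$ is a character. So $\phi_0'|_{I^l}$ is multiplicity free, and the length of the line of $\phi'_0$ is the order of $Q$ modulo $l$.

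Let $\iota$ generate $\ZZ_l$. The functions
\[
x=\det\vartheta(\Fr),\qquad c=\det(\vartheta(\iota)-1)
\]
have the form $D(y)$. Indeed, let $\epsilon$ in the group ring of $I^l$ act as a primitive idempotent for $\varsigma$, and for $g\in W_L$ let $a$ in this ring act on $\varsigma$ by $\xi(g)^{-1}$. Then $\epsilon ag\epsilon$ acts as $\vartheta(g)\oplus0$, and we add $1-\epsilon$ or $1-2\epsilon$ to it.

If $\phi_0'$ is banal, then $l\nmid Q-1$, so every character $\vartheta$ is trivial on $\ZZ_l$. The block of the centre containing $\phi_0'$ is then $\Lambda[x^{\pm1}]$.

\section{The integral transfer theorem}

\subsection{Kloosterman integrals}
Put $\cK_n=\Wh(\cS(X_n))$, with coefficients in $\Lambda$. The criterion $e_jx=0$ shows that $\cK_n$ and $\cK'_n$ embed in their complexifications. Let $\det_i$ be the $i$-th leading principal minor. For $a\in G'_n$ diagonal, put
\[
\Omega(f,a)=\int_Nf(u^*au)\psi(u)^{-1}du,\qquad
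\Omega(f',a)=\iint f'({}^tu_1au_2)\psi(u_1u_2)^{-1}du_1du_2 .
\]
The functions $f$ and $f'$ \emph{match} if $\Omega(f',a)=\prod_{i<n}\omega(\det_ia)\,\Omega(f,a)$ for all $a$. The definition also applies to functions on all hermitian matrices and on $\mathrm M_n(F_0)$. Jacquet \cite{Jac03,Jac03b} proved the following over $\CC$.

\begin{enumerate}
\item[(J1)] The integrals $\Omega$ separate the elements of $\cK_n\otimes\CC$, and those of $\cK'_n\otimes\CC$. Matching defines an isomorphism $\cT$ between these spaces.
\item[(J2)] If $h$ and $h'$ match for $\psi_0^{-1}$, then their Fourier transforms for the pairing $\langle x,y\rangle=\mathrm{tr}(xwyw)$ match for $\psi_0$, up to a root of unity.
\item[(J3)] Let $n\ge2$. On the locus $\det_1=\dots=\det_{n-1}=0$, the only orbits on whose stabilizers $\psi$ is trivial are those of the $zw$ with $z\in F_0^\times$.
\end{enumerate}

Let $\lambda$ map $\cS(X_n)$ or $\Gamma_n$ to a representation whose Whittaker coinvariants form a line. Its \emph{Bessel form} $B_\lambda$ is the induced linear form on $\cK_n$ or $\cK'_n$. For $\pi'$ generic, $B_{\pi'}$ is the Bessel form of $\Gamma_n\to\pi'$. It spans the forms killed by $\fm_{\pi'}$. The Bessel identities of \cite[\S3, \S12]{FLO} (see also \cite{BP}) give:

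\begin{enumerate}
\item[(F)] If $\pi'$ is a tempered complex representation of $G'_n$, or an unramified twist of one, then $B_{\pi'}\circ\cT$ is the Bessel form of a map from $\cS(X_n)$ to the base change of $\pi'$.
\end{enumerate}

\subsection{Proof of Theorem \ref{Thmfam}}
By (F), the element $\cT(zf)-\bc(z)\cT(f)$ is killed by $B_{\pi'}$ for all tempered $\pi'$. These are Zariski dense, so the element vanishes by (Z1) and (Z2). It remains to prove that $\cT\cK_n=\cK'_n$. We show by induction on $n$, for all $\psi_0$, that a $\Lambda$-valued function $f$ on $X_n$ matches a $\Lambda$-valued function. The same argument gives the converse. The case $n=1$ is trivial.

Let $M=G_a\times G_b$. The open set $\det_a\neq0$ is isomorphic to $U\times X_M$. Integration over $U$ against $\psi^{-1}$ maps the $\Lambda$-valued functions on it onto $\cS(X_M)$, and it preserves $\Omega$. The same holds for $G'_n$. The transfer factor for $n$ is the product of those for $a$ and $b$ with $\omega(\det_a)^b$. By induction and a partition of unity, the claim holds if $f$ is supported in $O=\bigcup_{a<n}\{\det_a\neq0\}$.

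Let $V$ be the space of hermitian matrices supported on the entries $(i,j)$ with $i+j>n+1$. Its orthogonal $V^\perp$ is given by $i+j\geq n+1$. Let $w'$ have entries $1$ for $i+j=n$ and $0$ elsewhere. The orbit of $zw$ is $z(w+V)$, and its orbital integral is
\[
\Omega(f,zw)=\int_Vf(z(w+y))\,\psi_0(-\langle y,w'\rangle)\,dy .
\]
By Fourier inversion, $\Omega(\hat h,zw)$ is a unit of $\Lambda$ times
\[
|z|^{-\dim V}\int_{V^\perp}h(z^{-1}w'+y)\,\psi_0(z\langle w,y\rangle)\,dy .
\]
Take for $h$ the characteristic function of $z_0^{-1}w'+E_{nn}+\varpi_{F_0}^j\mathfrak h$, where $\mathfrak h$ is the lattice of integral hermitian matrices and $j$ is large. Then $h$ is supported in $O\cap X_n$. The function $z\mapsto\Omega(\hat h,zw)$ is a unit times the characteristic function of $\{z:z^{-1}\in z_0^{-1}+\mathfrak p_{F_0}^j\}$. Such functions span $\cS(F_0^\times)$. By the previous paragraph and (J2), $\hat h$ matches a $\Lambda$-valued function. So does its product with any $\Lambda$-valued function of $\det$ that is locally constant and compactly supported in $F_0^\times$.

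Subtracting a $\Lambda$-linear combination of these products from $f$, we may assume that $\Omega(f,zw)=0$ for all $z$. By (J3) and the localization principle, the restriction of $f$ to the complement of $O$ vanishes in the coinvariants. So $e_jf$ is supported in $O$ for large $j$. Since $[e_jf]=[f]$, the proof is complete.\qed

\medskip

From now on we identify $\cK_n$ with $\cK_n'$; the identification commutes with $\omega$. For $\pi'$ generic over $R$, let $\cC_{\pi'}$ be the space of linear forms on $\cK'_n\otimes R$ killed by a power of $\fm_{\pi'}$. Let $\pi$ be generic. As $\Wh$ is exact, $\lambda\mapsto B_\lambda$ is injective on $\cD(\pi)$, and $B_\lambda$ is killed by $\fm_\pi$. Hence
\begin{equation}\label{eqemb}
\cD(\pi)\subset\bigoplus_{\pi'\text{ above }\pi}\cC_{\pi'} .
\end{equation}
Let $\cE_{\pi'}(\pi)$ be the projection of $\cD(\pi)$ to $\cC_{\pi'}$. A parameter that extends to $W_{F_0}$ is $\sigma$-invariant, so we obtain:

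\begin{corollary}\label{corinv}
A generic representation $\pi$ with $\cD(\pi)\neq0$ is $\sigma$-invariant.
\end{corollary}

\subsection{Compatibility with Jacquet modules}
An element $a$ of the centre of $M$ is \emph{deep} if the simple roots in $U$ are small enough on it. For a vector $x$, let $\bar x$ be its class in $\Wh(r_PS)$, on which we let $a$ act without the modulus character.

\begin{lemma}\label{lembeta}
For each smooth representation $S$ of $G_n$ over $\Lambda$, there is a unique $\fZ_n$-linear map $\beta:\Wh(r_PS)\to\Wh(S)$ such that, for every $x\in S$, we have $\beta(a\bar x)=[ax]$ for deep $a$. It is natural in $S$ and transitive in $P$. If $S=i_{\bar P}\tau$, its restriction to the submodule $\tau\subset r_PS$ given by the open cell is Rodier's isomorphism. The same holds for $G'_n$.
\end{lemma}

\begin{proof}
If $\bar x=0$, then $[ax]=0$ for deep $a$, because $a$ contracts $U$ into the kernel of $\psi$. Take generators of the lattice of block scalar matrices whose entries are powers of a uniformizer. Since $\fZ_M$ is finite over $\fZ_n$, each of them satisfies on $r_PS$ a monic equation over $\fZ_n$ with invertible constant term. So $a\mapsto[ax]$ satisfies the corresponding linear recurrences for deep $a$, and it extends uniquely to a solution on the lattice. Let $\beta(\bar x)$ be the value of this solution at $1$. The recurrences also give uniqueness, from which naturality and transitivity follow. Finally, let $f\in i_{\bar P}\tau$ be supported on $\bar PU$. For deep $a$, the character $\psi$ is trivial on the support of $af$ in $U$, and this gives the last formula.
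\end{proof}

The open set $U\times X_M$ gives a submodule $\cS(X_M)\otimes\delta_P^{1/2}$ of $r_P\cS(X_n)$. In the same way $r_P\Gamma_n=\Gamma_M\otimes\delta_{P'}^{1/2}$. We remove these twists by multiplying by the same product of powers of $|\det|_{F_0}$ on both sides. Then $\beta$ gives maps
\[
s_M:\cK_M\to\cK_n,\qquad s'_M:\cK'_M\to\cK'_n .
\]
Identify $\cK_M$ with $\cK'_M$ by the tensor product of the maps $\cT$, composed with $\omega^{n_{i+1}+n_{i+2}+\cdots}$ on the $i$-th factor. This identification is $\fZ_M$-linear.

\begin{proposition}\label{propshuffle}
We have $s_M=s'_M$.
\end{proposition}

\begin{proof}
Let $f\in\cK_M$ and let $a$ be deep. Then $s_M(af)$ is the class of a function on $U\times X_M$ whose support lies where $\psi$ is trivial on $U$. So its orbital integrals are those of $af$, times the normalizing function above. The same description holds for $s'_M$, on which $a$ acts through its norm. By the factorization of the transfer factor and (J1), $s_M(af)=s'_M(af)$. Both maps are $\fZ_n$-linear, and $f$ is a $\fZ_n$-linear combination of such elements $af$.
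\end{proof}

Let $\partial_M$ be the transpose of $s'_M$. For $\lambda\in\cD(\pi)$, let $\lambda_M:\cS(X_M)\to r_P\pi$ be the restriction of $r_P\lambda$. The naturality of $\beta$ gives
\begin{equation}\label{eqpartial}
\partial_MB_\lambda=\beta\circ\Wh(\lambda_M).
\end{equation}
In particular $\partial_MB_\lambda$ is killed by the annihilator of $r_P\pi$ in $\fZ_M$.

\begin{lemma}\label{lemspan}
Suppose that the generic representation $\pi'$ is a quotient of $i_{\bar P}\tau'$, with $\tau'$ generic. Then the $\cC_{\tau'}$-component of $\partial_M$ is injective on $\cC_{\pi'}$. This holds over $R$ and over $\CC$.
\end{lemma}

\begin{proof}
The kernel is a $\fZ'_n$-submodule, so it contains $B_{\pi'}$ if it is non-zero. The form $\partial_MB_{\pi'}$ is the composite of the surjection $\cK'_M\to\Wh(r_P\pi')$ with $\beta$. By Lemma \ref{lembeta}, $\beta$ is non-zero on the image of $\Wh(\tau')$.
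\end{proof}

\section{Periods of induced representations}

\subsection{The open orbit}
By Frobenius reciprocity, $\cD(i_P\tau)=\Hom_M(r_P\cS(X_n),\tau)$. Restriction to $\cS(X_M)$ gives a map
\[
\res:\cD(i_P\tau)\to\cD(\tau),
\]
which is natural in $\tau$ and transitive in $P$.

Let $M=G_a\times G_b$, and stratify $X_n$ by the corank $c$ of the upper left block. This gives the geometric lemma for $X_n$ (compare \cite[\S6]{FLO}). The quotient $r_P\cS(X_n)/\cS(X_M)$ has one graded piece for each $1\le c\le\min(a,b)$. That piece is induced from $\cS(G_c)\otimes\cS(X_{a-c})\otimes\cS(X_{b-c})$, along the parabolic subgroup of type $(c,a-c;b-c,c)$. The two copies of $G_c$ act through $g\mapsto g_1^*gg_2$, and the modulus characters cancel. So the kernel of $\res$ on $\cD(\pi_1\times\pi_2)$ is filtered by subspaces of the spaces
\begin{equation}\label{eqgeom}
\Hom\big(\cS(X_{a-c})\otimes\cS(G_c)\otimes\cS(X_{b-c}),\ r_{(a-c,c)}\pi_1\otimes r_{(c,b-c)}\pi_2\big).
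\end{equation}
For irreducible $A$ and $B$, the space $\Hom(\cS(G_c),A\otimes B)$ is a line if $B\cong A^\sigma$, and is zero otherwise. The piece with $c=a=b$ is a quotient of $r_P\cS(X_n)$ and comes from the split orbit.

\begin{lemma}\label{lemext}
Let $\tau_1$ and $\tau_2$ be representations over a domain, on which the centres act by scalars. Let $\chi_t$ be the unramified character with indeterminate value $t$. There is a Laurent polynomial $z(t)$, whose extreme coefficients are units, with the following property. For every $\alpha\in\cD(\tau_1\chi_t\otimes\tau_2)$, the map $z(t)\alpha$ lies in the image of $\res$.
\end{lemma}

\begin{proof}
Choose $g_0\in W_{F_0}-W_F$ of non-zero degree. Let $z_0\in\fZ_M$ be the resultant of the characteristic polynomials of $g_0^2$ in the two parameters. Conjugate parameters have the same characteristic polynomial at $g_0^2$. So $z_0$ kills each piece with $c\geq1$ over $\CC$, and hence over $\Lambda$. A power $z$ of $z_0$ therefore maps $r_P\cS(X_n)$ into $\cS(X_M)$, and $\alpha\circ z$ is the required extension. The eigenvalues of $g_0^2$ are invertible, which gives the assertion on $z(t)$.
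\end{proof}

\begin{corollary}\label{corprod}
Let $\pi_1$ and $\pi_2$ be irreducible, with finite dimensional spaces $\cD(\pi_i)$. On each orbit, the dimension of $\cD(\pi_1\times\pi_2)$ is at least that of $\cD(\pi_1)\otimes\cD(\pi_2)$. It is equal to it if $\res$ is injective.
\end{corollary}

\begin{proof}
Choose $\chi_t$ of the form $\chi'_t\circ\mathrm N_{F/F_0}$. Multiplication by $\chi_t'(\det x)$ identifies the periods of $\pi_1$ with those of $\pi_1\chi_t$. The lemma gives the required number of maps to $\pi_1\chi_t\times\pi_2$ over $R[t^{\pm1}]$, with independent images under $\res$. If a non-trivial combination of them vanishes at $t=1$, divide it by $t-1$ and substitute it for one of the maps. This lowers the order of vanishing of the determinant of $\res$. After finitely many steps, the specializations at $t=1$ are independent.
\end{proof}

\begin{lemma}\label{lemlift}
If $\rho$ has a $\sigma$-invariant cuspidal lift, then $\cD(\St(\rho,k))$ is non-zero on both orbits.
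\end{lemma}

\begin{proof}
The lift is the base change of a cuspidal $\tilde\rho'\not\cong\tilde\rho'\omega$. The Bessel forms of $\St(\tilde\rho',k)$ and $\St(\tilde\rho'\omega,k)$ are independent. They can be chosen $\Lambda$-valued and exchanged by $\omega$. By (F) and Theorem \ref{Thmfam}, each orbit then carries a non-zero map to $\St(\tilde\rho,k)$ with $\Lambda$-valued Bessel form. The image of the $\Lambda$-valued functions consists of $\Lambda$-valued Whittaker functions, so it is a lattice. Its reduction is $\St(\rho,k)$.
\end{proof}

\subsection{The closed orbit}\label{subclosed}
Put $\theta(g)=w(g^*)^{-1}w$. This involution preserves each $N_j$, and $\psi\circ\theta=\psi^{-1}$. Moreover $\psi$ is trivial on $N^\theta$. Let $\rho$ be a $\sigma$-invariant cuspidal representation over an algebraically closed field containing $R$. It has a non-degenerate bilinear form $b$ with $b(gx,\theta(g)y)=b(x,y)$. We claim that
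\begin{equation}\label{eqcoef}
[x]\neq0\quad\Longrightarrow\quad b(e_jx,e_jx)\neq0\ \text{ for all large }j .
\end{equation}
The projector $e_j$ is self-adjoint. So for large $j$ the value in question is a non-zero multiple of $I(x,x)$, where $I(x,y)=\int_N\psi(u)^{-1}b(ux,y)du$. The form $I$ factors through the line $\Wh(\rho)\otimes\Wh(\rho)$. Matrix coefficients embed $\rho$ in the functions on the group that are compactly supported modulo the centre. If $I$ were zero, this embedding would induce zero on $\Wh(\rho)$, contrary to exactness. This proves \eqref{eqcoef}.

\begin{lemma}\label{lemclosed}
Let $\rho$ be as above and non-banal, and let $0<k<l$ be even. There is an element $Z\in\cD(\rho^{\times k})$, supported on the split orbit, such that $\res\,Z=0$ and the projection of $Z$ to $\St(\rho,k)$ is non-zero.
\end{lemma}

\begin{proof}
We argue with linear forms, replacing $\rho$ by its contragredient. Let $b_M$ pair the $i$-th and $(k+1-i)$-th factors of $\rho^{\otimes k}$ by $b$. The period over the closed orbit is
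\[
Z(f)=\int_{P^\theta\backslash G^\theta}b_M(f(h))\,dh,\qquad f\in\rho^{\times k}.
\]
Let $w_1\in G^\theta$ be the block antidiagonal matrix with identity blocks. Fix $x$ with $[x]\ne0$ and a small compact open subgroup $U_0$ of $U$. Let $f$ be supported on $Pw_1U_0$, with value $x^{\otimes k}$ on $w_1U_0$. For large $j$, the function $e_jf$ is supported on $Pw_1(U\cap N_j)$. Its value at $w_1u$ is $\psi(u)(e_jx)^{\otimes k}$ times a non-zero constant. Since $G^\theta\cap Pw_1U=P^\theta w_1U^\theta$, the number $Z(e_jf)$ is a non-zero multiple of $b(e_jx,e_jx)^{k/2}$. It is non-zero by \eqref{eqcoef}. For large $j$, the vector $e_jf$ lies in the generic summand.
\end{proof}

\subsection{Reduction to powers of one segment}

\begin{proposition}\label{propred}
Let $\pi$ be generic and $\sigma$-invariant. Write $\pi=\pi_0\times\prod\delta^{\times a_\delta}$, where $\delta$ runs over its distinct $\sigma$-invariant segments. Then $\cD(\pi_0)$ is a line supported on the split orbit. On each orbit, $\cD(\pi)$ has the same dimension as $\cD(\pi_0)\otimes\bigotimes\cD(\delta^{\times a_\delta})$.
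\end{proposition}

\begin{proof}
Let $C$ be a component of $\pi$. Split off from $\pi$ the factor supported on $C\cup C^\sigma$. The spaces \eqref{eqgeom} vanish by \S\ref{subseg}, so Corollary \ref{corprod} applies. We may thus assume that the support is $C\cup C^\sigma$.

Suppose that $C\neq C^\sigma$, so that $\pi=\pi_1\times\pi_1^\sigma$ with $\pi_1$ supported on $C$. Let $A$ be a factor of a constituent of a Jacquet module of $\pi_1$. Embed it in some $\rho_1\times A_1$ with $\rho_1\in C$. Corollary \ref{corinv} and \eqref{eqgeom} show that $\cD(A)=0$. So only the piece with $c=a=b$ contributes to $\cD(\pi)$, and it gives a line.

Suppose that $C=C^\sigma$. If $C$ is non-banal there is only one segment. Otherwise $\sigma$ acts on the line by a translation that preserves a proper arc, so it fixes every point. Choose a segment $\delta$ with maximal upper end, and of minimal length among those. Write $\pi=\pi_1\times\delta^{\times a_\delta}$. If \eqref{eqgeom} is non-zero, a non-empty sum of upper parts of $\delta$ has the same support as a sum of lower parts of other segments. One of these lower parts then contains the upper end of $\delta$. It is a whole segment longer than $\delta$, so it is not contained in $\delta$, a contradiction. We conclude by Corollary \ref{corprod} and induction.
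\end{proof}

In sections 6, 7 and 8 we assume that $l\neq2$.

\section{The cuspidal case}

Let $\rho$ be a $\sigma$-invariant non-banal cuspidal representation of $G_d$, with supercuspidal support $l^r\cL$. Let $e$ be the length of $\cL$. The irreducible parameters of $W_{F_0}$ whose restriction meets $\cL$ form two lines of length $e$ in type I, one line of length $2e$ in type II, and one line of length $e/2$ in type III. Comparing supports, we obtain the list of cuspidal representations above $\St(\rho,k)$ for $1\le k<l$.

\begin{itemize}
\item In type I there are two, $\rho'$ and $\rho'\omega$, both with $k=1$.
\item In type II there is one with $k=2$. If $\rho$ is supercuspidal, that is, if $e=1$ and $r=0$, there are also $\rho'$ and $\rho'\omega\cong\rho'\nu$, with $k=1$.
\item In type III there is one, $\rho'\cong\rho'\omega$, with $k=1$.
\end{itemize}

\begin{proposition}\label{propcusp}
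If $\rho$ is of type II and not supercuspidal, then $\cD(\rho)=0$ and $\rho$ has no $\sigma$-invariant cuspidal lift. In all other cases $\rho$ has such a lift, and $\cD(\rho)=\bigoplus_{\pi'}\cE_{\pi'}(\rho)$ has dimension one on each orbit.
\end{proposition}

\subsection{The finite field case}

\begin{lemma}\label{lemfin}
Let $\bar\rho$ be a cuspidal representation over $R$ of $\bar G=\GL_m(\boldsymbol l)$, where $\boldsymbol l$ is a finite field of characteristic $p$. Then $\dim\Ext^1_{\bar G}(\bar\rho,\bar\rho)\leq1$.
\end{lemma}

\begin{proof}
Let $Y$ be the Deligne--Lusztig variety of a Coxeter element. It is affine of dimension $m-1$, and it carries commuting actions of $\bar G$ and of a cyclic group $T$. Put $\Phi(\Pi)=\Hom_{\bar G}(\Pi,H_c^{m-1}(Y,R))$. We use two results of Bonnaf\'e and Rouquier.

First, $\Phi$ sends the Gelfand--Graev module to $R[T]$ (\cite[\S3]{BR06}; see also \cite{Dud}). Second, $R\Hom_{\bar G}(\bar\rho,R\Gamma_c(Y,R))$ is concentrated in degree $m-1$. This follows from \cite[\S8]{BR03}, because the cohomology attached to any smaller Weyl group element is induced from a proper Levi subgroup. The Euler characteristic of this complex is $\pm m$, as one sees on a cuspidal lift. So $\Phi$ is exact and faithful on modules all of whose constituents are $\bar\rho$.

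If $\dim\Ext^1\geq2$, there is an extension $\Pi$ of $\bar\rho$ by $\bar\rho\oplus\bar\rho$ with simple head. As $\bar\rho$ is generic, $\Pi$ is a quotient of the projective Gelfand--Graev module. So $\Phi(\Pi)\subset R[T]$. The infinitely many quotients of $\Pi$ give distinct submodules of $\Phi(\Pi)$. But $R[T]$ has only finitely many ideals.
\end{proof}

\begin{lemma}\label{lemtangent}
Let $\rho'$ be a cuspidal representation of $G'_d$ over $R$. Let $A_{\rho'}$ be the quotient of the local ring of $\fZ'_d\otimes R$ at $\rho'$ by the images of the $s'_M$ with $M$ proper. Its maximal ideal $\fn$ satisfies $\dim\fn/\fn^2\leq2$.
\end{lemma}

\begin{proof}
Here we identify $\cK'_d$ with $\fZ'_d$, so that the images are ideals. Write $\rho'=\mathrm{ind}_{\boldsymbol J}^{G'_d}(\boldsymbol\kappa\otimes\boldsymbol\rho)$ for an extended maximal simple type. The part of $\rho'$ that is isotypic for the Heisenberg representation of the pro-$p$-group $J^1$ is $\boldsymbol\kappa\otimes\boldsymbol\rho$ \cite[\S5]{MS2}. Hence $\Ext^1(\rho',\rho')=\Ext^1_{\boldsymbol J/J^1}(\boldsymbol\rho,\boldsymbol\rho)$. Since $\boldsymbol J/J^1\cong\GL_m(\boldsymbol l)\times\ZZ$, this space has dimension at most $2$ by Lemma \ref{lemfin}.

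Let $S=(\Gamma_d\otimes R)/\fm_{\rho'}^2$, which has finite length. Its largest cuspidal quotient $S^c$ is its quotient by the images of the maps $i_{\bar P}r_PS\to S$. By Lemma \ref{lembeta}, $\Wh(S^c)$ is the quotient of $\Wh(S)$ by the images of the maps $\beta$, so it is $A_{\rho'}/\fn^2$. All constituents of $S^c$ are $\rho'$. Thus $S^c$ is an extension of $\rho'$ by $\fn S^c\cong\rho'\otimes\fn/\fn^2$, and its head is simple by (Z2). The bound on $\Ext^1$ gives the result.
\end{proof}

\subsection{The lifts in type III}\label{subIII}
Let $\rho$ be of type III, and use \S\ref{subparam} for $\phi'_0=\Ind\,\phi_0$. The restriction of $\phi_0'$ to $W_F$ is $\phi_0\oplus\phi_0\nu^{e/2}$. So each constituent of its restriction to $I^l\cap W_F$ occurs twice. As $\phi_0'|_{I^l}$ is multiplicity free, $I^l\not\subset W_F$, and $\varsigma\omega$ is a conjugate of $\varsigma$ different from $\varsigma$. The stabilizer of the pair $\{\varsigma,\varsigma\omega\}$ contains $W_L$ with index two, and it has the same inertia because $l$ is odd. It is also the stabilizer of $\varsigma|_{I^l\cap W_F}$. A Frobenius element $g$ of this group therefore acts on $\ZZ_l$ by $Q_1=q(\rho_0)$, which has order $e$ modulo $l$. We may take $\Fr=g^2$ and $Q=Q_1^2$. The normalization of $\xi$ shows that $\phi(\vartheta)\omega\cong\phi(\vartheta^g\chi)$, for a fixed $W(R)$-valued character $\chi$ trivial on $\ZZ_l$.

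Put $a=v(Q_1^e-1)$ and $m'=l^re/2$, and let $\zeta$ be a root of unity of order $l^{a+r}$. The order of $Q$ modulo $l^{a+r}$ is $m'$. Consider the irreducible $\vartheta$ of dimension $m'$ in which $\iota$ has the eigenvalues $\zeta^{Q^i}$, with $x$ as a variable. These give cuspidal lifts of $\rho'$ when $x$ reduces to the value $x_0$ taken at $\rho'$. The ring $\mathfrak O=W(R)[\zeta]^{\langle Q\rangle}$ is totally ramified of degree
\[
d'=2l^{a-1}(l-1)/e\geq2 .
\]
The value of $c$ is the norm of $\zeta-1$, so it is a uniformizer of $\mathfrak O$. The characteristic polynomials of the family lie in $\mathfrak O[x^{\pm1}]$. Thus evaluation maps the centre over $W(R)$ onto $\mathfrak O[x^{\pm1}]$.

Twisting by $\omega$ replaces $\zeta$ by $\zeta^{Q_1}$, which is a non-trivial involution of $\mathfrak O$. It multiplies $x$ by an element of $W(R)$, and this element is $1$ modulo $l$ because $\rho'\omega\cong\rho'$. Hence, in $\mathfrak O[x^{\pm1}]$,
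\begin{equation}\label{eqxc}
c^\omega\equiv-c\pmod{c^2},\qquad x^\omega\equiv x\pmod l .
\end{equation}
Fix a lift $\tilde\rho'$ in this family, with $x\in W(R)$. Then $\tilde\rho'\omega$ is not an unramified twist of $\tilde\rho'$. So the base change of $\tilde\rho'$ is a $\sigma$-invariant cuspidal lift of $\rho$. Finally,
\begin{equation}\label{eqval}
v(Q^{m'}-1)=a+r\ \geq\ 2/d'=v(c^2).
\end{equation}
Equality holds if and only if $a=1$, $r=0$ and $e=l-1$, that is, if and only if $\rho$ is exceptional.

\subsection{Proof of Proposition \ref{propcusp}}
By \eqref{eqpartial}, all proper $\partial_M$ vanish on $\cE_{\pi'}(\rho)$. By Lemma \ref{lemspan}, this space is zero unless $\pi'$ is cuspidal. A $\sigma$-invariant cuspidal lift of $\rho$ is the base change of an integral cuspidal representation, whose reduction is cuspidal and above $\rho$. The first assertion now follows from the list above.

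In the other cases a $\sigma$-invariant lift exists. We take the base change of a cuspidal lift $\tilde\rho'$ of $\rho'$, chosen as in \S\ref{subIII} in type III. By Lemma \ref{lemlift}, it remains to show that the $\cE_{\pi'}(\rho)$ have total dimension at most $2$. In types I and II this follows from Lemma \ref{lemunram}.

In type III, we must bound the dimension of $A=A_{\rho'}/\bc(\fm_\rho)$. Evaluation at cuspidal representations kills the images of the $s'_M$. So $A_{\rho'}$ surjects onto the local ring of $R[x^{\pm1},c]/(c^{d'})$ at $x=x_0$. By Lemma \ref{lemtangent}, the two rings have the same cotangent space, with basis $x-x_0$, $c$. By \eqref{eqnorm}, we have $xx^\omega=x_0^2$ and $cc^\omega=0$ in $A$. With \eqref{eqxc}, the first relation shows that $c$ generates the maximal ideal of $A$. The second then reads $c^2\in(c^3)$, so $c^2=0$.\qed

\section{The banal case}

\begin{proposition}\label{propbanal}
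Let $\delta=\St(\rho,k)$, with $\rho$ banal and $\sigma$-invariant. Then $\cD(\delta^{\times a})$ has dimension $2^{a-1}$ on each orbit.
\end{proposition}

\begin{proof}
The parameter of $\rho$ extends to $W_{F_0}$. Lifting an extension gives a $\sigma$-invariant lift of $\rho$. So the lower bound follows from Lemma \ref{lemlift} and Corollary \ref{corprod}.

Put $\pi=\delta^{\times a}$. The supercuspidal representations above the support of $\delta$ form two disjoint arcs which are not adjacent. They are the supports of two segments $\delta'$ and $\delta'\omega$. Suppose that $\cE_{\pi'}(\pi)\neq0$. The segments of $\pi'$ may be taken in any order. By Lemma \ref{lemspan} and \eqref{eqpartial}, the base change of each of them has the support of a sum of upper parts of $\delta$, and also of a sum of lower parts. So it is $\delta$, and
\[
\pi'=\delta'^{\times b}\times(\delta'\omega)^{\times(a-b)}
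\]
for some $b$. It suffices to show that $\dim\cE_{\pi'}(\pi)\leq\binom ab$.

Let $\tau'$ be the tensor product of the cuspidal Jacquet modules of the $a$ segments of $\pi'$, and let $\tau$ be its base change. Then $\pi'$ is a quotient of $i_{\bar P}\tau'$. By \S\ref{subparam} and Lemma \ref{lemunram}, $\bc$ identifies the completion of $\fZ_M\otimes R$ at $\tau$ with that of $\fZ'_M\otimes R$ at $\tau'$. Both are $R[[x_{j,i}]]$, where $1\le j\le a$ numbers the segment and $1\le i\le k$ the position in it. The coordinates are obtained from one coordinate at $\rho$ by twisting by powers of $\nu$. Let $\mathfrak a$ be the annihilator of the $\tau$-primary part of $r_P\pi$.

Deform $\pi$ to $\delta\chi_1\times\dots\times\delta\chi_a$, with unramified characters $\chi_j$ over a power series ring in $a$ variables. By the geometric lemma, the $\tau$-primary part of the Jacquet module is free over this ring. It has $a!$ graded pieces, given by the permutations of whole segments, because the elements of $\delta$ are distinct. Over the fraction field it is their direct sum. Hence $x_{j,i}-x_{j,1}$ acts on it by zero, and a symmetric polynomial in the $x_{j,1}$ acts by a scalar. Specializing, we see that $\mathfrak a$ contains the $x_{j,i}-x_{j,1}$, and the elementary symmetric polynomials in $x_j=x_{j,1}$.

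By \eqref{eqpartial} and Lemma \ref{lemspan}, $\cE_{\pi'}(\pi)$ is killed by the kernel of $\fZ'_n\to R[[x_{j,i}]]/\mathfrak a$. The image of this map lies in the image of $R[x_1,\dots,x_a]^{\mathfrak S_b\times\mathfrak S_{a-b}}$. That ring is free of rank $\binom ab$ over the symmetric polynomials, which gives the bound.
\end{proof}

\section{The non-banal case}

Let $\rho$ be as in section 6 and write $\St_k=\St(\rho,k)$, for $k<l$. Our aim is the following result.

\begin{proposition}\label{propnonbanal}
The space $\cD(\St_k)$ is balanced, of dimension $\mu(\St_k)$.
\end{proposition}

First let $\rho$ be of type II and not supercuspidal, so that $\cD(\rho)=0$. We embed $\St_k$ in $\St_{k-1}\times\rho$ and use \eqref{eqgeom}. This gives $\dim\cD(\St_k)\le\dim\cD(\St_{k-2})$, where the right side is $1$ for $k=2$. Lemma \ref{lemclosed} then proves the proposition. We exclude this case from now on.

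Call $\rho$ \emph{regular} if it is of type I, or of type III and not exceptional. The remaining $\rho$, which are supercuspidal of type II or exceptional, are \emph{singular}.

\subsection{The open orbit period in a family}
Let $\tilde\rho'$ be the lift chosen in section 6 and let $\tilde\rho$ be its base change. Let $S\subset\Lambda^2$ be the image of $\fZ'_d$ under evaluation at $\tilde\rho'$ and $\tilde\rho'\omega$. Then
\[
S=\Lambda\oplus\Lambda\gamma,\qquad\gamma=(c,-c),
\]
where $c=1$ in types I and II, and $c$ is the value of \S\ref{subIII} in type III. We write $\bar S=S\otimes R$. Let $f$ be the number of unramified characters fixing $\tilde\rho'$ and put $Q'=q_0^f$. By \S\ref{subparam}, $Q'\equiv1$ in type I, $Q'\equiv-1$ in type II, and $Q'=Q^{m'}$ in type III.

Let $M=G_d^k$. Let $\chi_1,\dots,\chi_k$ be the unramified characters of $G'_d$ with indeterminate values $t_1,\dots,t_k$; we use the same letters for their base changes. Evaluation at the $2^k$ families $\bigotimes\tilde\rho'_i\chi_i$, with $\tilde\rho'_i\in\{\tilde\rho',\tilde\rho'\omega\}$, gives a map
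\[
\ev_t:\cK'_M\cong\fZ'_M\to S^{\otimes k}[t^{\pm1}].
\]
Let $\mathcal W$ be the lattice of $\Lambda$-valued Whittaker functions of $\tilde\rho$. By (F) and Theorem \ref{Thmfam}, $\ev_t$ is the Bessel form of a map
\[
\alpha_t:\cS(X_M)\to\Big(\bigotimes\mathcal W\chi_i\Big)\otimes S^{\otimes k}.
\]
By Proposition \ref{propcusp}, its reduction at $t=1$ identifies the dual of $\bar S^{\otimes k}$ with $\cD(\rho)^{\otimes k}$.

Let $\Lambda(t)$ be the localization of $\Lambda[t^{\pm1}]$ at the maximal ideal of $\Lambda$. Applying Lemma \ref{lemext} repeatedly, we obtain a map
\[
J:\cS(X_{kd})\to(\mathcal W\chi_1\times\dots\times\mathcal W\chi_k)\otimes S^{\otimes k}\otimes\Lambda(t)
\]
with $\res\,J=\alpha_t$. It has a common denominator, which is non-zero modulo $l$. Let $\bar J$ be its reduction.

\begin{lemma}\label{lemkappa}
We have $B_J=\kappa\cdot\ev_t$ on $\cK'_{kd}\cong\fZ'_{kd}$, for some $\kappa\in S^{\otimes k}\otimes\Lambda(t)$. If $\rho$ is regular, the reduction $\bar\kappa$ is a unit of $\bar S^{\otimes k}[t^{\pm1}]$. If $\rho$ is singular and $k=2$, then $\bar\kappa$ has a pole along $t_1=t_2$.
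\end{lemma}

\begin{proof}
Fix one of the $2^k$ families $\tau'=\bigotimes\tau'_i$, with base change $\tau=\bigotimes\tau_i$. By (Z2) there is a map $J':\Gamma_{kd}\to i_P\tau'$ over $\Lambda[t^{\pm1}]$ whose restriction to the open cell has Bessel form $\ev_t$. It is non-zero modulo each maximal ideal, and then its image has a generic quotient. So $B_{J'}$ is $\ev_t$ times a unit of $\Lambda[t^{\pm1}]$.

Specialize $t$ to a general complex point. Evaluation at $1$ identifies $\tau$ with a direct summand of $r_Pi_P\tau$. Write $C(\tau)^{-1}$ for the scalar by which $\beta$ acts on its Whittaker line, with respect to Rodier's isomorphism. The standard intertwining operator $i_{\bar P}\tau\to i_P\tau$ carries the copy of $\tau$ in Lemma \ref{lembeta} identically onto this summand. So $C(\tau)$ is Shahidi's local coefficient. By \cite{Sha}, it equals $\prod_{i<j}\gamma(0,\tau_j\times\tau_i^\vee,\psi)$ up to a unit of $\Lambda$. Define $C(\tau')$ in the same way.

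By \eqref{eqpartial} and its analogue for $\Gamma_{kd}$, the components of $\partial_MB_J$ and $\partial_MB_{J'}$ above $\tau$ are $C(\tau)^{-1}\ev_t$ and $C(\tau')^{-1}\ev_t$. Every generic representation above $i_P\tau$ is induced from a representation above $\tau$. So Lemma \ref{lemspan} gives $B_J=C(\tau')C(\tau)^{-1}B_{J'}$. Up to a root of unity, $\gamma(0,\tau_j\times\tau_i^\vee)$ is the product of $\gamma(0,\tau'_j\times\tau_i'^\vee)$ and $\gamma(0,\tau'_j\times\tau_i'^\vee\omega)$. The $\epsilon$-factors of integral representations are units \cite{Del}. Therefore $B_J=\kappa\,\ev_t$, and on our component $\kappa$ is a unit of $\Lambda[t^{\pm1}]$ times
\begin{equation}\label{eqkappa}
\prod_{i<j}\frac{1-\epsilon_{ij}T_{ij}/Q'}{1-\epsilon_{ij}T_{ij}},\qquad T_{ij}=(t_i/t_j)^f .
\end{equation}
Here $\epsilon_{ij}=1$ if $\tilde\rho'_i\not\cong\tilde\rho'_j$. If $\tilde\rho'_i\cong\tilde\rho'_j$, then $\epsilon_{ij}=-1$ when $\tilde\rho'\omega$ is an unramified twist of $\tilde\rho'$, and $\epsilon_{ij}=0$ otherwise. As $\kappa$ is the value of $B_J$ on a generator, it lies in $S^{\otimes k}\otimes\Lambda(t)$.

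In types I and II we have $S=\Lambda^2$, and the lemma follows from $Q'\equiv\pm1$. In type III, let $\gamma_i$ be $\gamma$ placed in the $i$-th factor. The $2^k$ expressions \eqref{eqkappa} are the components of
\[
\kappa_1=\prod_{i<j}\Big(1+\frac{1-1/Q'}{2}\Big(1-\frac{\gamma_i\gamma_j}{c^2}\Big)\frac{T_{ij}}{1-T_{ij}}\Big).
\]
By \eqref{eqval}, $\kappa_1$ lies in $S^{\otimes k}\otimes\Lambda(t)$. It is a unit there, since its components are units. The quotient $\kappa/\kappa_1$ lies in this ring and its components are units of $\Lambda[t^{\pm1}]$. So it is a unit of $S^{\otimes k}[t^{\pm1}]$. By \eqref{eqval} again, $\kappa_1$ reduces to $1$ if $\rho$ is not exceptional. If $\rho$ is exceptional and $k=2$, it reduces to $1+u\gamma_1\gamma_2T_{12}/(1-T_{12})$ with $u\in R^\times$.
\end{proof}

\begin{lemma}\label{lemrankone}
The space $\cD(\St_2)$ has dimension at most $1$ on the non-split orbit. If $\rho$ is singular, then $\dim\cD(\St_2)\leq2$.
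\end{lemma}

\begin{proof}
Take $k=2$ and specialize to $\chi_1=\nu^{-1}$, $\chi_2=1$ in characteristic zero. There $\res$ is injective by \eqref{eqgeom}, so $J$ has no pole. Consider its two components with $\epsilon_{12}=1$. They are independent, they are exchanged by $\omega$ up to scalars, and their Bessel forms vanish by \eqref{eqkappa}. So they map to the Speh subrepresentation. They have bounded denominators, because $J$ has a common denominator. Reducing, we find that $\cD(\mathrm Z(\rho,2))$ is non-zero on both orbits.

By \eqref{eqgeom}, the kernel of $\res$ on $\cD(\rho\times\rho)$ is a line on the split orbit. So $\cD(\rho\times\rho)$ has dimension at most $2$ on the non-split orbit, which gives the first assertion. For the second, it suffices to show that $\res$ is not onto $\cD(\rho)^{\otimes2}$.

Put $t_2=1$ and let $A$ be the local ring of $R[t_1]$ at $1$. Write $\rho$ as induced from a simple type on $\boldsymbol J$. Let $1+h$ be the value of $\chi_1$ on a generator of $\boldsymbol J$ modulo its maximal compact subgroup. Then $\rho\chi_1\cong\rho$ over $A/h$. Since the type occurs once in $\rho$, the space $\Hom(\rho,\rho\chi_1\otimes A/h^j)$ is killed by $h$ for every $j$. By \eqref{eqgeom}, so is the kernel of $\res$ over $A/h^j$.

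Suppose that $\res$ is onto. Then $\alpha_t$ modulo $h$ is $\res\,\lambda$, for some map $\lambda$ defined over $A/h$. Choose $j$ such that $h^j\bar J$ is defined over $A$. Then $h^j\bar J-h^j\lambda$ is defined over $A/h^{j+1}$ and lies in the kernel of $\res$. So it is killed by $h$, which means that $\bar J$ is defined over $A$. This contradicts Lemma \ref{lemkappa}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lemlower}
If $\rho$ is regular, then $\dim\cD(\St_k)\geq k+1$.
\end{lemma}

\begin{proof}
We first show that $\bar J$ is regular at $t=(1,\dots,1)$. The local ring of $R[t]$ at this point is normal, so it is enough to treat its primes of height one. Suppose that a coordinate of $\bar J$ has a pole along such a prime. Its leading coefficient is a non-zero element $\lambda\in\cD(\rho_1\times\dots\times\rho_k)$ over the algebraic closure of the residue field, where $\rho_i=\rho\chi_i$. We have $\res\,\lambda=0$, and $B_\lambda=0$ by Lemma \ref{lemkappa}.

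The $\rho_i$ are pairwise non-isomorphic, except possibly for one pair. If there is no such pair, then $\res$ is injective by \eqref{eqgeom}, a contradiction. Otherwise, let $\rho_i$ and $\rho_{i+1}$ be non-isomorphic. Then $\res$ is injective on $\cD(\rho_i\times\rho_{i+1})$. So the kernel of $\res$ for $M$ is its kernel for the Levi subgroup that merges these two blocks. By naturality, this kernel is preserved by the isomorphism $\rho_i\times\rho_{i+1}\cong\rho_{i+1}\times\rho_i$. We may therefore assume that $\rho_1\cong\rho_2$.

Put $\pi_2=\rho_3\times\dots\times\rho_k$. By \eqref{eqgeom}, $\lambda$ has a non-zero image in $\cD(\rho_1\times\rho_2)\otimes\cD(\pi_2)$. As $\res\,\lambda=0$, this image is $Z\otimes\lambda_2$, with $Z$ as in Lemma \ref{lemclosed}. By that lemma, the projection of $\lambda$ to the generic representation $\St(\rho_1,2)\times\pi_2$ is non-zero. So $B_\lambda\neq0$, a contradiction.

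We may now specialize $\bar J$ at $t=1$. This gives elements of $\cD(\rho^{\times k})$. Since $\bar\kappa$ is a unit, their Bessel forms span a space of the same dimension as the image of $\ev_1:\fZ'_{kd}\to\bar S^{\otimes k}$. These forms depend only on the projections to $\St_k$.

For $y\in R[W_{F_0}]$, write $a(y)+b(y)\gamma$ for the image of $D(y)\in\fZ'_d$ in $\bar S$. We have $b\neq0$ by (Z3), while $a(1)=1$ and $b(1)=0$. So the polynomial functions $a^{k-j}b^j$ are linearly independent. The image of $\ev_1$ contains $\prod_i(a(y)+b(y)\gamma_i)$ for all $y$. It thus contains the $k+1$ elementary symmetric polynomials in the $\gamma_i$, and these are linearly independent.
\end{proof}

\subsection{The upper bound}
For $\pi'$ above $\St_k$, let $\cA_{\pi'}$ be the dual of $\cE_{\pi'}(\St_k)$, and put $\cA_k=\bigoplus\cA_{\pi'}$. By \eqref{eqemb}, $\dim\cD(\St_k)\leq\dim\cA_k$, with equality if only one $\pi'$ contributes. The non-zero Jacquet modules of $\St_k$ are tensor products of representations $\St_j$. So by \eqref{eqpartial} the maps $s'_M$ induce an associative product on $\cA=\bigoplus_{k<l}\cA_k$, defined in degrees less than $l$. The involution $\omega$ is an automorphism of $\cA$.

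Lemma \ref{lemspan} says that
\begin{equation}\label{eqspan}
\cA_{\pi'}=\cA_{\tau'_1}\cdots\cA_{\tau'_s}\quad\text{if $\pi'$ is a quotient of }i_{\bar P}(\tau'_1\otimes\dots\otimes\tau'_s).
\end{equation}
Here $\cA_{\tau'}=0$ if $\tau'$ is above no $\St_j$. We apply this with the $\tau'_i$ cuspidal and use the list in section 6. Then $\cA$ is generated by $\cA_1$ in types I and III, and by $\cA_1$ and $\cA_2$ in type II. By Proposition \ref{propcusp}, $\dim\cA_1=2$.

\begin{proof}[Proof of Proposition \ref{propnonbanal}]
By Lemmas \ref{lemlift} and \ref{lemlower}, the dimension is at least $\mu(\St_k)$. In the singular case Lemma \ref{lemlift} also gives the balance, once the dimension is known to be $2$.

\emph{Type I.} Let $y_+$ span $\cA_{\rho'}$ and put $y_-=\omega y_+$. By \eqref{eqspan}, only the $k+1$ representations $\St(\rho',a)\times\St(\rho'\omega,k-a)$ contribute, and each $\cA_{\pi'}$ is spanned by one monomial. So $\cD(\St_k)$ and $\cA_k$ both have dimension $k+1$.

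The involution $\omega$ exchanges $a$ and $k-a$, which gives the balance for odd $k$. For $k=2$, the middle component is spanned both by $y_+y_-$ and by $y_-y_+$, and it belongs to the split orbit by Lemma \ref{lemrankone}. For even $k$, the middle component is then spanned by $(y_+y_-)^{k/2}$, so it also belongs to the split orbit.

\emph{Type III.} Only one $\pi'$ lies above $\St_k$, and $d$ is even. Let $y_0$ and $y_1$ be a basis of $\cA_1$, belonging to the split and the non-split orbit respectively. By Lemma \ref{lemrankone}, $y_0y_1$ and $y_1y_0$ are linearly dependent. So $\cA_k$ is spanned by the $k+1$ monomials $y_0^{k-j}y_1^j$, or by the monomials in the opposite order. If $\rho$ is regular, these form a basis. Those with $j$ even belong to the split orbit, which gives the balance. If $\rho$ is exceptional, then $y_0^2$ and $y_1^2$ are also dependent, by Lemmas \ref{lemrankone} and \ref{lemlift}. Two monomials then span $\cA_k$.

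\emph{Type II.} Define $y_\pm$ as in type I. We claim that $\cA_{\pi'}=0$ for the irreducible representation $\pi'=\rho'\times\rho'$. Otherwise, by \eqref{eqpartial} and Lemma \ref{lemunram}, some non-zero $B\in\cC_{\pi'}$ has $\partial_MB$ killed by the maximal ideal at $\rho'\otimes\rho'$. Such forms make up a $\fZ'_{2d}$-module, so $B_{\pi'}$ is one of them. Now $r_P\pi'$ is an extension of $\rho'\otimes\rho'$ by itself. By (Z2), $\partial_MB_{\pi'}$ is proportional to the form induced by the quotient map of this extension. So $\beta$ vanishes on the submodule given by the open cell, contrary to Lemma \ref{lembeta}. This proves the claim, and $y_+^2=y_-^2=0$.

It follows that only the cuspidal representation $\rho''$ contributes in degree $2$, so $\dim\cA_2\leq2$ by Lemma \ref{lemrankone}. The quotient $\cA_2/\cA_1^2$ is dual to the kernel of $\res$ on $\cD(\St_2)$, so it has dimension at most $1$. If it is zero, then $\cA_k$ is spanned by the two alternating words in $y_+$ and $y_-$.

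Otherwise let $z\in\cA_2$ generate this quotient. Then $\cA_1^2$ has dimension at most $1$, and applying $\omega$ gives $y_-y_+=\pm y_+y_-$. If degree $3$ occurs, apply \eqref{eqspan} to $\rho''\times\rho'$. It gives
\[
y_+z\in\cA_2y_+=R\,zy_+ ,
\]
and similarly $y_-z\in R\,zy_-$. So $\cA$ is spanned by the elements $z^j$, $z^jy_+$, $z^jy_-$ and $z^jy_+y_-$. There are two of these in each positive degree.
\end{proof}

\section{Proof of the main theorems}

\subsection{The case $l\neq2$}
Theorem \ref{Thmmult} follows from Propositions \ref{propred}, \ref{propbanal} and \ref{propnonbanal}, since tensor products of balanced spaces are balanced.

Call a $\sigma$-invariant cuspidal representation \emph{obstructed} if it is of type II and not supercuspidal. By Corollary \ref{corinv} and Theorem \ref{Thmmult}, $m(\pi)\neq0$ if and only if $\pi$ is $\sigma$-invariant and each obstructed representation has even multiplicity in its cuspidal support. In that case $\pi$ is distinguished by the quasi-split group.

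By Proposition \ref{propcusp} and the first lines of the proof of Proposition \ref{propbanal}, the obstructed representations are exactly the $\sigma$-invariant cuspidal representations with no $\sigma$-invariant cuspidal lift. Any pair $\{\rho,\rho^\sigma\}$ lifts to a pair $\{\tilde\rho,\tilde\rho^\sigma\}$. So the condition above holds if and only if the cuspidal support has a $\sigma$-invariant lift. This proves Theorem \ref{Thmcrit}(1).

\subsection{The case $l=2$}
By Corollary \ref{corinv}, we only have to show that a $\sigma$-invariant generic $\pi$ is distinguished by the quasi-split group. All segments now have length one. So $\pi$ is a product of $\sigma$-invariant cuspidal representations and of factors $\rho\times\rho^\sigma$ with $\rho\not\cong\rho^\sigma$. The latter are distinguished by the quasi-split group, by Proposition \ref{propred}.

Let $\rho$ be cuspidal and $\sigma$-invariant. We use a device familiar from the modular theory of finite groups (compare \cite{GW}). The form $b$ of \S\ref{subclosed} is symmetric up to sign, by Schur's lemma, and hence symmetric. So $x\mapsto b(x,x)^{1/2}$ is a linear form on $\rho$. It is invariant under the quasi-split group $G^\theta$, and it is non-zero by \eqref{eqcoef}.

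A factor of odd degree is then distinguished on both orbits, and the others are distinguished on the split orbit. Corollary \ref{corprod} shows that $\pi$ is distinguished by the quasi-split group. This completes the proof of Theorem \ref{Thmcrit}.

\end{document}
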